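\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sn}{S^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title[$L_p$-means with negative $p$ in all dimensions]
{Optimal volume bounds for $L_p$-means with negative $p$ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xi proved a planar $L_p$-Brunn--Minkowski inequality for $p\in[-\infty,0]$ in terms of the relative inradius and outradius. Under the same hypothesis, we find the best possible inequality in every dimension and for every $p\in[-\infty,1]$. For centered bodies we prove a second inequality, which contains the log-Brunn--Minkowski inequality and is optimal, up to an absolute constant, for all $p\le0$ and in all dimensions. Its proof shows that the logarithmic growth rate of $K\cap tL$ cannot stay away from the integers for long. This also leads to a notion of generalized radii in $\R^n$.
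\end{abstract}

\maketitle

\section{Introduction}

Let $K,L\subset\R^n$, $n\ge2$, be convex bodies, and write $|\cdot|$ for volume. Dar \cite{Dar} conjectured that
\begin{equation}\label{dar}
 |K+L|^{\frac1n}\ge M^{\frac1n}+\left(\frac{|K||L|}{M}\right)^{\frac1n},
 \qquad M=\max_{x\in\R^n}|K\cap(x+L)|.
\end{equation}
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured, and proved for $n=2$, the log-Brunn--Minkowski inequality (Log-BM) for origin-symmetric bodies:
\begin{equation}\label{logbm}
 |(1-\lambda)\cdot K+_0\lambda\cdot L|\ge|K|^{1-\lambda}|L|^\lambda .
\end{equation}
Here and below $0<\lambda<1$, and the \emph{$L_p$-mean} of two bodies containing the origin is
\[
 M_p=(1-\lambda)\cdot K+_p\lambda\cdot L
 =\left\{x: x\cdot v\le\big((1-\lambda)h_K(v)^p+\lambda h_L(v)^p\big)^{1/p},\quad\forall v\in\sn\right\},
\]
where $h_K$ is the support function. The power mean is extended by continuity to $p=0$, to $p=-\infty$, and to vanishing arguments. Thus $M_{-\infty}=K\cap L$. We put
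\[
 m(t)=\big((1-\lambda)t^p+\lambda\big)^{1/p},\qquad t>0,
\]
so that $m(t)=t^{1-\lambda}$ for $p=0$ and $m(t)=\min\{t,1\}$ for $p=-\infty$.

The \emph{relative inradius} $r$ is the largest number such that $K$ contains a translate of $rL$. The \emph{relative outradius} $R$ is the smallest number such that a translate of $RL$ contains $K$. The pair is at a \emph{dilation position} if $o\in K\cap L$ and $rL\subset K\subset RL$. Xi and Leng \cite{XL} showed that this can always be achieved by translations, and used it to prove \eqref{dar}, and \eqref{logbm} at a dilation position, in the plane. Xi \cite[Theorem~1.1]{Xi} derived both results from one inequality: for planar bodies at a dilation position, $\lambda=1/2$, $p\in[-\infty,0]$ and $\mu>0$,
\begin{equation}\label{xi}
 |M_p|\ge\min_{t\in\{r,R\}}X(t,\mu),
 \qquad X(t,\mu)=m(t)^2\,\frac{|K|/t+\mu|L|}{t+\mu}.
\end{equation}

Both conjectures have since been settled in all dimensions. Log-BM was proved by OpenAI \cite{OAI}, and was extended by Liu, Sun and Xiong \cite{LSX} to \emph{centered} bodies, that is, bodies with centroid at the origin. Dar's conjecture was proved by Liu, Lu, Sun and Yang \cite{LLSY}. These results leave open the question behind \eqref{xi}: how small can $|M_p|$ be, given $|K|$, $|L|$, $r$ and $R$?

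Our first result answers this question completely at a dilation position. We leave out the case $r=R$, in which $M_p=m(r)L$.

\begin{theorem}\label{main1}
Let $K,L\subset\R^n$ be at a dilation position, with $r<R$. Let $p\in[-\infty,1]$, and let $at+b$ be the affine function that agrees with $m(t)$ at $t=r$ and $t=R$.

If $n=2$, then
\begin{equation}\label{plane}
 |M_p|\ge\max_{t\in\{r,R\}}m(t)\left(\frac{a|K|}{t}+b|L|\right).
\end{equation}

If $n\ge3$, there are unique $s\in[r,R]$ and $\sigma>0$ such that
\begin{equation}\label{defs}
 |K|=\sigma\big(s^n-(s-r)^n\big),\qquad |L|=\sigma\big(1-(1-s/R)^n\big),
\end{equation}
and
\begin{equation}\label{space}
 |M_p|\ge\sigma\Big((as+b)^n-a^n(s-r)^n-b^n(1-s/R)^n\Big).
\end{equation}

Both bounds are always sharp: some pair of polytopes at a dilation position has the same $|K|$, $|L|$, $r$, $R$ and gives equality for all $p$ and $\lambda$.
\end{theorem}

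When $a,b>0$, the right-hand side of \eqref{plane} is $\max_{t\in\{r,R\}}X(t,b/a)$. It is strictly larger than the bound \eqref{xi}, for every $\mu$, unless $|K|=rR|L|$. For $n\ge3$ the extremal bodies are truncated simplices, and they violate \eqref{logbm}; see Remark~\ref{rem}. An extension of \eqref{xi} that contains Log-BM therefore needs another position. Our second result gives one for centered bodies.

\begin{theorem}\label{main2}
Let $K,L\subset\R^n$ be centered, and let $0<r<R$ be any numbers with $rL\subset K\subset RL$. Write
\[
 |K|/|L|=r^{n-k-1}\,t\,R^k,\qquad k\in\{0,\dots,n-1\},\quad t\in[r,R].
\]
Then, for every $p\in[-\infty,0]$,
\begin{equation}\label{cent}
 |M_p|\ge\gamma_p\;m(r)^{n-k-1}\,m(t)\,m(R)^k\,|L|,
 \qquad \gamma_p=e^{-\min\{40,\,1600|p|\}} .
\end{equation}
If $t\in\{r,R\}$, the factor $\gamma_p$ can be omitted.
\end{theorem}

In particular,
\begin{itemize}
\item for $p=0$, inequality \eqref{cent} is the centered Log-BM;
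\item for all $n,p,\lambda,r,R,k,t$, it is optimal up to the absolute constant $e^{-40}$, because the boxes $L=[-1,1]^n$ and $K=[-r,r]^{n-k-1}\times[-t,t]\times[-R,R]^k$ give equality with $1$ in place of $\gamma_p$.
\end{itemize}

The case $p=0$ is due to \cite{OAI,LSX}, and we use it in the proof. By itself, the log-concavity proved there gives \eqref{cent} with $m(r)^{1-y}m(R)^y$ in place of $\gamma_pm(t)$, where $t=r^{1-y}R^y$. This is sharp for $t\in\{r,R\}$, but otherwise the loss is unbounded: it is $\sqrt R$ when $p=-\infty$, $r=1/R$ and $t=1$. The new ingredient that removes this loss is the differential inequality of Proposition~\ref{quant}. We do not know the best value of $\gamma_p$. We show that $\gamma_{-\infty}$ cannot be replaced by a number larger than $1/2$.

Theorem~\ref{main1} is proved in Section~2, and Theorem~\ref{main2} in Sections~3 and~4. In Section~5 we attach $n$ generalized radii to a pair of bodies, and state a conjecture that would give the sharp constant.

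\section{The sharp inequality at a dilation position}

We refer to \cite{Schneider} for mixed volumes. Put
\[
 V_j=V(K[n-j],L[j]),\qquad q_j=V_{j-1}/V_j,
\]
so that $V_0=|K|$ and $V_n=|L|$. The Aleksandrov--Fenchel inequality and the monotonicity of mixed volumes give
\begin{equation}\label{af}
 r\le q_1\le q_2\le\dots\le q_n\le R.
\end{equation}

\step1
For $p\le1$ the function $m$ is concave and nondecreasing, and $m(t)/t$ is nonincreasing. Hence $a,b\ge0$ and $m(t)\ge at+b$ on $[r,R]$. As $0\le rh_L\le h_K\le Rh_L$, the power mean of $h_K$ and $h_L$ is at least $ah_K+bh_L$. Therefore $M_p\supset aK+bL$, and
\begin{equation}\label{chord}
 |M_p|\ge\sum_{j=0}^n\binom nj a^{n-j}b^j\,V_j .
\end{equation}

\step2
On $[r,R]$ define
\[
 g(x)=x\big(1-(1-r/x)^n\big)=r\sum_{i=0}^{n-1}(1-r/x)^i,
 \qquad
 \hat g(x)=\frac{x}{1-(1-x/R)^n}=\frac{R}{\sum_{i=0}^{n-1}(1-x/R)^i}.
\]
Both functions are strictly increasing, $g(r)=r$ and $\hat g(R)=R$. We claim that
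\begin{equation}\label{disk}
 q_1\le g(q_2),\qquad q_n\ge\hat g(q_{n-1}).
\end{equation}
The proof is the classical method of inner parallel bodies, used for related inequalities in \cite{Diskant,SY,Crasta}.

Let $K_u=K+uL$ for $u\ge0$, and $K_u=\{x:x+|u|L\subset K\}$ for $-r\le u<0$. This family is concave, so
\[
 w(u)=V(K_u[n-1],L)^{1/(n-1)}
\]
is concave on $[-r,\infty)$ by the general Brunn--Minkowski theorem \cite[Lemma~3.1.13 and Theorem~7.4.5]{Schneider}. Its right derivative at $0$ is $w(0)/q_2$, and so $w(u)\le w(0)(1+u/q_2)$. Moreover $|K|=n\int_{-r}^0w(u)^{n-1}du$ by \cite[Section~7.5]{Schneider}. Thus
\[
 V_0\le nV_1\int_{-r}^0(1+u/q_2)^{n-1}\,du=V_1\,g(q_2).
\]
This is the first inequality in \eqref{disk}. The second is the first applied to the pair $(L,K)$, whose inradius is $1/R$.

Since $|K|/|L|=q_1\cdots q_n$, we deduce from \eqref{af} and \eqref{disk} that
\begin{equation}\label{range}
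 r^{n-1}\hat g(r)\le|K|/|L|\le R^{n-1}g(R).
\end{equation}

\step3
For $n=2$, \eqref{disk} is Bonnesen's inequality $2V_1\ge|K|/t+t|L|$ for $t\in\{r,R\}$. Together with \eqref{chord} it gives $|M_p|\ge(at+b)(a|K|/t+b|L|)$ for both values of $t$. This is \eqref{plane}.

Let $n\ge3$. The equations \eqref{defs} read $|K|=\sigma s^{n-1}g(s)$ and $|L|=\sigma s/\hat g(s)$. The function $s^{n-2}g(s)\hat g(s)$ is strictly increasing, and its values at $r$ and $R$ are the two bounds in \eqref{range}. So \eqref{defs} has exactly one solution. Now \eqref{af} and \eqref{disk} give
\[
 \begin{aligned}
 V_1&=|K|/q_1\ge|K|/g(s)=\sigma s^{n-1} &&\text{if }q_2\le s,\\
 V_1&=|L|\,q_2\cdots q_n\ge|L|\,s^{n-2}\hat g(s)=\sigma s^{n-1} &&\text{if }q_2\ge s,\\
 V_{n-1}&=|L|\,q_n\ge|L|\,\hat g(s)=\sigma s &&\text{if }q_{n-1}\ge s,\\
 V_{n-1}&=|K|/(q_1\cdots q_{n-1})\ge|K|/\big(g(s)s^{n-2}\big)=\sigma s &&\text{if }q_{n-1}\le s.
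 \end{aligned}
\]
The second and fourth lines use $q_2\le q_{n-1}$, which is where $n\ge3$ is needed. The sequence $V_j$ is log-concave, so $V_j\ge\sigma s^{n-j}$ for $1\le j\le n-1$. Inserting this and \eqref{defs} into \eqref{chord} proves \eqref{space}.

\step4
It remains to construct the extremal pairs. A common dilation adjusts the volumes, so only $r$, $R$ and $|K|/|L|$ have to be matched.

Let $n=2$. After exchanging $K$ and $L$ if necessary, \eqref{range} allows us to assume $rR\le|K|/|L|\le r(2R-r)$. For $0\le\theta\le1$ put
\[
 L=\{|x_1|\le1,\ |x_2|+\theta|x_1|\le1\},\qquad
 K=\{|x_1|\le r,\ |x_2|+\theta|x_1|\le R\}.
\]
Then $rL\subset K\subset RL$, and the widths along the two axes show that $r$ and $R$ are the relative radii. We have $|L|=4-2\theta$ and $|K|=4rR-2\theta r^2$, so the volume ratio covers the required interval. Finally $M_p\subset\{|x_1|\le m(r),\ |x_2|+\theta|x_1|\le m(R)\}$, and this set has area
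\[
 4m(r)m(R)-2\theta m(r)^2=m(r)\big(a|K|/r+b|L|\big).
\]
So equality holds in \eqref{plane}.

Let $n\ge3$ and $s\in[r,R]$. We work in $H=\{x\in\R^{n+1}:\sum x_i=0\}$. There the simplex $\{x_i\ge-c_i\ \forall i\}$ has volume $\sigma(\sum c_i)^n$ for a constant $\sigma>0$. Put $\rho_1=r$ and $\rho_i=R$ for $i\ge2$. Choose $\omega_i\ge0$ with $\sum\omega_i=1$ and $\sum\rho_i\omega_i=s$, and set
\[
 \begin{aligned}
 K&=\{x\in H: x_i+\rho_i\omega_i\ge0\ \ \forall i,\quad x_1+r\omega_1\le r\},\\
 L&=\{x\in H: x_i+\omega_i\ge0\ \ \forall i,\quad x_2+\omega_2\le s/R\}.
 \end{aligned}
\]
Each body is a simplex with one corner removed, and the volumes are given by \eqref{defs}. We have $x_2+R\omega_2\le s$ on $K$ and $x_1+\omega_1\le1$ on $L$. It follows that $o\in rL\subset K\subset RL$. The coordinate $x_1$ ranges over intervals of lengths $r$ on $K$ and $1$ on $L$. For $x_2$ the lengths are $s$ and $s/R$. Hence $r$ and $R$ are the relative radii.

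Using only the linear functionals $-x_i$, $x_1$ and $x_2$ in the definition of $M_p$, we see that the numbers $y_i=x_i+m(\rho_i)\omega_i$ satisfy
\[
 y_i\ge0,\qquad \sum y_i=as+b,\qquad y_1\le ar+b,\qquad y_2\le as+bs/R
\]
for $x\in M_p$. These conditions describe a simplex with two corners removed, of sizes $a(s-r)$ and $b(1-s/R)$. The corners do not overlap, because the last two bounds add up to at least $as+b$. So $|M_p|$ is at most the right-hand side of \eqref{space}. This completes the proof of Theorem~\ref{main1}.

\begin{remark}\label{rem}
(i) Let $n=2$ and $a,b>0$. Since $r^2|L|<|K|<R^2|L|$, the function $X(r,\mu)$ is strictly decreasing in $\mu$, and $X(R,\mu)$ is strictly increasing. Also
\[
 X(r,b/a)-X(R,b/a)=ab(R-r)\big(|K|/(rR)-|L|\big).
\]
Hence \eqref{plane} is strictly stronger than \eqref{xi} for every $\mu$ when $|K|\ne rR|L|$.

(ii) Let $n\ge3$, $p=0$, $\lambda=1/2$, $r=1/4$, $R=4$ and $s=1$, so that $a=b=2/5$. The extremal pair has $|K|=|L|=\sigma(1-(3/4)^n)>\sigma(4/5)^n>|M_0|$. Thus Log-BM fails at a dilation position in every dimension $n\ge3$.
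\end{remark}

\section{A differential inequality}

\begin{proposition}\label{quant}
Let $U_1,U_2$ be smooth convex functions on $\R^n$ with bounded Hessians, and suppose $D^2U_1\ge\varepsilon I$ for some $\varepsilon>0$. Then
\[
 F(s)=\min_{\xi\in\R^n}\ \log\int_{\R^n}e^{-U_1(x)-U_2(e^{-s}x)-\xi\cdot x}\,dx
\]
is of class $C^2$ and satisfies
\begin{equation}\label{ode}
 F''\le-\frac1{80}\dist(F',\Z).
\end{equation}
\end{proposition}

The inequality $F''\le0$ is the kind of statement proved in \cite{OAI,LSX}, and we work in the setting of those papers. Identity \eqref{key} below is, for $\psi(t)=t^2$, a form of the tensor calculation of \cite[Section~6]{OAI}. In \cite{LSX} the vanishing of its remainder is used to settle the equality cases. We extend the identity to arbitrary functions $\psi$, and use step functions to count eigenvalues. The idea of applying a Poincar\'e inequality to eigenvalues in a Hessian metric goes back to Klartag and Kolesnikov \cite{KK}.

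The logarithm of the integral is strictly convex and coercive in $\xi$, so $F\in C^2$ by the implicit function theorem. After rescaling $U_2$ it is enough to work at $s=0$. Let $\xi$ be the minimizer and $V=U_1+U_2+\xi\cdot x$. The probability measure $\mu$ proportional to $e^{-V}dx$ is then centered. We write $\E$ for its expectation, $\|\cdot\|$ for the norm of $L^2(\mu)$, and $|\cdot|$ for the Hilbert--Schmidt norm of a matrix or tensor. Put $H_i=D^2U_i$ and $f=x\cdot\nabla U_2$. Let $f^\perp$ be the component of $f$ orthogonal to the affine functions. Differentiation gives
\begin{equation}\label{der}
 F'(0)=\E f,\qquad F''(0)=\|f^\perp\|^2-\E f-\E\,H_2[x,x].
\end{equation}

We use two facts from \cite[Section~3.1]{LSX}. Their even versions are in \cite[Sections~3--5]{OAI}, and they rest on \cite{BB,Klartag}. Repeated indices are summed.

\smallskip
\noindent(A) There is a smooth convex $\varphi$ such that $z\mapsto x=\nabla\varphi(z)$ is a diffeomorphism of $\R^n$ carrying the probability measure $e^{-\varphi}dz$ to $\mu$. Its Hessian $\tau=D^2\varphi$ satisfies $0<\tau\le(4/\varepsilon)I$.

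\smallskip
We identify functions of $x$ and of $z$ through this map. Write $D_k=\partial/\partial x_k$ and $\partial_k=\partial/\partial z_k=\tau_{kl}D_l$. Their adjoints are $D_k^*=D_kV-D_k$ and $\partial_k^*=x_k-\partial_k$. Integration by parts gives the Stein identity
\begin{equation}\label{stein}
 D_k^*\tau_{ik}=x_i .
\end{equation}

\noindent(B) For $u\in C_c^\infty(\R^n)$ put
\[
 h=(D_iD_ju),\qquad P=\tau h,\qquad W_i=\partial_k^*P_{ik}=D_j^*(\tau h\tau)_{ij},\qquad w=D_i^*W_i .
\]
Then the matrix $(\partial_jW_i)$ is symmetric. The functions $w$ form a dense subspace of the orthogonal complement of the affine functions in $L^2(\mu)$.

\smallskip
Fix such a $u$, and introduce the symmetric matrix fields
\[
 B=\tau^{1/2}h\tau^{1/2},\qquad C=\tau^{-1/2}(\partial_jW_i)\tau^{-1/2},\qquad
 G_i=\tau^{1/2}H_i\tau^{1/2}\ge0,\qquad G=G_1+G_2 .
\]
The fields $B$ and $C$ have compact support. Since $\tau$ and $H_2$ are bounded, \eqref{stein} may be tested against $D_iU_2$, which gives
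\begin{equation}\label{slope}
 F'(0)=\E\tr G_2 .
\end{equation}

\step1
Integrating by parts, and using $\nabla f=\nabla U_2+H_2x$, we get
\[
 \E w^2=\E\tr C^2+\E\,(H_1+H_2)[W,W],\qquad
 \E wf=\E\tr(G_2B)+\E\,H_2[W,x].
\]
As $\E wf^\perp=\E wf$, these formulas, \eqref{der} and \eqref{slope} give
\[
 \|w-f^\perp\|^2-F''(0)=\E\tr\big(C^2-2G_2B+G_2\big)+\E\,H_1[W,W]+\E\,H_2[W-x,W-x].
\]
The last two terms are nonnegative. Hence
\begin{equation}\label{energy0}
 \|w-f^\perp\|^2-F''(0)\ge\E\tr(C^2-GB^2)+\mathcal P,
 \qquad \mathcal P=\E\tr\big(G_1B^2+G_2(I-B)^2\big)\ge0.
\end{equation}

\step2
Let $\psi:\R\to\R$ be smooth, with $\psi(0)=0$. Put
\[
 Y=\psi(P)=\tau^{1/2}\psi(B)\tau^{-1/2},\qquad
 N=\tau^{-1}\psi'(P)=\tau^{-1/2}\psi'(B)\tau^{-1/2}.
\]
Applying $D_j$ to \eqref{stein} gives $(I-\tau D^2V)_{ij}=D_k^*D_j\tau_{ik}$. We test this against the compactly supported field $Y_{ji}$:
\[
 \E\tr\big((I-G)\psi(B)\big)=\E\,D_j\tau_{ik}\,D_kY_{ji}.
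\]
Next, $\partial_j\partial_k^*=\partial_k^*\partial_j+\tau_{jk}$, so $\partial_jW_i-(\tau h\tau)_{ij}=\partial_k^*\partial_jP_{ik}$. We test this against $N_{ij}$:
\[
 \E\tr\big(\psi'(B)(C-B)\big)=\E\,\partial_kN_{ij}\,\partial_jP_{ik}.
\]
Adding the two identities, we obtain
\begin{equation}\label{key}
 \mathcal X_\psi:=\E\tr\big(\psi(B)+\psi'(B)(C-B)\big)=\E\tr\big(G\psi(B)\big)+\E J_\psi,
\end{equation}
where $J_\psi=D_j\tau_{ik}D_kY_{ji}+\partial_kN_{ij}\partial_jP_{ik}$.

The scalar $J_\psi$ and the eigenvalues $b_1\ge\dots\ge b_n$ of $B$ are unchanged under the linear substitutions $x\mapsto Sx$, $z\mapsto S^{-T}z$. At any given point we may therefore assume $\tau=I$ and $h=\operatorname{diag}(b_i)$. At that point consider the fully symmetric tensors $\Gamma_{ijk}=\partial_i\partial_j\partial_k\varphi$ and $T_{ijk}=D_iD_jD_ku$.

For a fixed triple $(i,j,k)$ write $\Gamma=\Gamma_{ijk}$, $T=T_{ijk}$, and
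\[
 Q_k=\partial_kB_{ij}=T+\tfrac12\Gamma(b_i+b_j).
\]
Define $Q_i=\partial_iB_{jk}$ and $Q_j=\partial_jB_{ik}$ in the same way, and put $|Q|^2=\sum_{i,j,k}(\partial_kB_{ij})^2$. Let $\psi[\cdot,\cdot]$ denote the divided difference. We have $\partial_k\tau^{1/2}=\frac12\partial_k\tau$ at the point, so the Daleckii--Krein formula \cite[Section~V.3]{Bhatia} gives
\[
 \begin{aligned}
 D_kY_{ji}&=\psi[b_i,b_j]\,Q_k+\tfrac12\Gamma\big(\psi(b_i)-\psi(b_j)\big),
 &\qquad D_j\tau_{ik}&=\Gamma,\\
 \partial_kN_{ij}&=\psi'[b_i,b_j]\,Q_k-\tfrac12\Gamma\big(\psi'(b_i)+\psi'(b_j)\big),
 &\partial_jP_{ik}&=T+\Gamma b_k .
 \end{aligned}
\]
In the sum over all triples, the term with $\psi(b_i)-\psi(b_j)$ cancels by antisymmetry. Relabelling the indices shows that
\[
 \sum_{i,j,k}\tfrac12\Gamma\big(\psi'(b_i)+\psi'(b_j)\big)(T+\Gamma b_k)=\sum_{i,j,k}\Gamma\psi'(b_k)\,Q_k .
\]
Therefore
\begin{equation}\label{J}
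 J_\psi=\sum_{i,j,k}Q_k\Big(\psi'[b_i,b_j]\,(T+\Gamma b_k)+\Gamma\big(\psi[b_i,b_j]-\psi'(b_k)\big)\Big).
\end{equation}

For $\psi(t)=t^2$ this equals $2|Q|^2$. In particular $|Q|^2$ does not depend on the normalization. For this $\psi$, \eqref{key} says that $\E\tr(C^2-GB^2)=\E|C-B|^2+2\E|Q|^2$. So \eqref{energy0} becomes
\begin{equation}\label{energy}
 \mathcal E:=\E|C-B|^2+2\E|Q|^2+\mathcal P\le\|w-f^\perp\|^2-F''(0).
\end{equation}

For general $\psi$ with $|\psi''|\le\Lambda$, observe that
\[
 T+\Gamma b_k=Q_i+Q_j-Q_k,\qquad \Gamma(b_i-b_k)=2(Q_k-Q_i),\qquad \Gamma(b_j-b_k)=2(Q_k-Q_j).
\]
Also $|\psi'[b_i,b_j]|\le\Lambda$ and $|\psi[b_i,b_j]-\psi'(b_k)|\le\frac\Lambda2(|b_i-b_k|+|b_j-b_k|)$. Hence \eqref{J} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Jbound}
 |J_\psi|\le\Lambda\sum_{i,j,k}|Q_k|\big(3|Q_k|+2|Q_i|+2|Q_j|\big)\le7\Lambda|Q|^2 .
\end{equation}

\step3
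The eigenvalues $b_i$ are Lipschitz functions with compact support. In the normalized coordinates, the Hoffman--Wielandt inequality gives $\sum_i(\partial_kb_i)^2\le|\partial_kB|^2$ for each $k$, at any point where the $b_i$ are differentiable. Thus $\sum_i\tau^{-1}[\nabla_zb_i,\nabla_zb_i]\le|Q|^2$ almost everywhere. Put $\beta_i=\E b_i$. The Brascamp--Lieb variance inequality \cite{BL} for $e^{-\varphi}dz$ yields
\begin{equation}\label{poin}
 \sum_i\E(b_i-\beta_i)^2\le\E|Q|^2 .
\end{equation}
We show that $F'(0)$ is close to the integer
\[
 \nu=\#\{i:\beta_i>1/2\}.
\]

Choose a smooth $\psi_+:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1/2,\infty)$, with $|\psi_+''|\le20$. For instance, mollify a piecewise quadratic step of width $0.45$. Put $\psi_-(t)=\psi_+(t-1/2)$. Both functions satisfy $|\psi_\pm(t)|\le10t^2$ and $|\psi_\pm(t)-1|\le10(1-t)^2$. Since $G_1,G_2\ge0$, it follows from \eqref{slope} that $|\E\tr(G\psi_\pm(B))-F'(0)|\le10\mathcal P$. By \eqref{key} and \eqref{Jbound},
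\begin{equation}\label{X1}
 |\mathcal X_{\psi_\pm}-F'(0)|\le10\mathcal P+140\,\E|Q|^2 .
\end{equation}

Let $d_i$ be the diagonal entries of $C-B$ in an eigenbasis of $B$, so that $\sum d_i^2\le|C-B|^2$. For every $i$, Taylor's formula gives
\[
 \psi_+(b_i)+\psi_+'(b_i)d_i\ge\psi_+(b_i+d_i)-10d_i^2\ge-10d_i^2 .
\]
If $\beta_i>1/2$, then $\psi_+(\beta_i)=1$ and $\psi_+'(\beta_i)=0$. In that case
\[
 \psi_+(b_i)+\psi_+'(b_i)d_i\ge1-10(b_i-\beta_i)^2-20|b_i-\beta_i||d_i|\ge1-20(b_i-\beta_i)^2-10d_i^2 .
\]
In the same way, $\psi_-(b_i)+\psi_-'(b_i)d_i$ is always at most $1+10d_i^2$, and is at most $20(b_i-\beta_i)^2+10d_i^2$ if $\beta_i\le1/2$. Summing over $i$ and using \eqref{poin}, we get
\[
 \mathcal X_{\psi_+}\ge\nu-20\,\E|Q|^2-10\,\E|C-B|^2,\qquad
 \mathcal X_{\psi_-}\le\nu+20\,\E|Q|^2+10\,\E|C-B|^2 .
\]
With \eqref{X1} this shows that $|F'(0)-\nu|\le80\,\mathcal E$. By \eqref{energy},
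\[
 \dist(F'(0),\Z)\le80\big(\|w-f^\perp\|^2-F''(0)\big).
\]
By (B) we can choose $u$ so that $\|w-f^\perp\|$ is arbitrarily small. This proves Proposition~\ref{quant}.

\section{The inequality for centered bodies}

For a convex body $A$ with the origin in its interior, put
\[
 \Psi(A)=\min_{\xi\in\R^n}\int_Ae^{-\xi\cdot x}\,dx .
\]
Then $\Psi(cA)=c^n\Psi(A)$ for $c>0$, and $\Psi(A)\le|A|$, with equality when $A$ is centered. We need the following form of the centered Log-BM \cite[Sections~2 and~3]{LSX}.

\smallskip
\noindent(C) The functional
\[
 \mathcal H(\phi)=\log\Psi\big(\{x:x\cdot v\le e^{\phi(v)},\ \forall v\in\sn\}\big)
\]
is concave and Lipschitz on $C(\sn)$.

\smallskip
The case $p=0$ of Theorem~\ref{main2} is immediate from (C), so let $p<0$. From now on,
\[
 F(s)=\log\Psi(K\cap e^sL).
\]
As $K$ and $L$ are centered,
\begin{equation}\label{ends}
 F(s)=ns+\log|L|\quad(s\le\log r),\qquad F(s)=\log|K|\quad(s\ge\log R).
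\end{equation}

\step1
We claim that $F$ is concave, and that for every integer $k$ and all $\alpha<\beta$ there is $s_*\in[\alpha,\beta]$ such that
\begin{equation}\label{glob}
 F(s)\ge\min\big\{F(\alpha)+(k+1)(s-\alpha),\ F(\beta)+k(s-\beta)\big\}-40e^{-|s-s_*|/80},
 \qquad \alpha\le s\le\beta .
\end{equation}

First suppose that $F$ is any $C^2$ function satisfying \eqref{ode}. Then $F'$ is nonincreasing. Choose $s_*$ so that $F'\ge k+\frac12$ on $[\alpha,s_*)$ and $F'\le k+\frac12$ on $(s_*,\beta]$. On the second interval, $y=(F'-k)_+$ satisfies $y'\le-y/80$ wherever it is positive. Hence $y(s)\le\frac12e^{-(s-s_*)/80}$ there, and
\[
 F(\beta)+k(s-\beta)-F(s)=\int_s^\beta(F'-k)\le40e^{-(s-s_*)/80}.
\]
On $[\alpha,s_*)$ the same argument, applied backwards to $(k+1-F')_+$, gives
\[
 F(\alpha)+(k+1)(s-\alpha)-F(s)\le40e^{-(s_*-s)/80}.
\]
So \eqref{glob} holds for such functions.

Now let $\eta_j$ be an even mollifier supported in the ball of radius $1/j$. Apply Proposition~\ref{quant} to
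\[
 U_1=j\,\big(\dist(\cdot,K)^2*\eta_j\big)+\frac{|x|^2}{2j},\qquad
 U_2=j\,\big(\dist(\cdot,L)^2*\eta_j\big),
\]
and call the resulting function $F_j$. Fix $s$. As $j\to\infty$, the functions $e^{-U_1(x)-U_2(e^{-s}x)}$ converge almost everywhere to the indicator of $K\cap e^sL$, and they are bounded by $e^{-\dist(x,K)^2}$. So the convex functions of $\xi$ in the definition of $F_j(s)$ converge pointwise to $\log\int_{K\cap e^sL}e^{-\xi\cdot x}dx$. This limit is coercive, so the minima converge, that is, $F_j(s)\to F(s)$. Passing to a subsequence along which the points $s_*$ converge proves the claim.

\step2
The function $\omega(s)=\log m(e^s)$ can be written as
\[
 \omega(s)=c_0+\int_\R\min\{s,\zeta\}\,d\pi(\zeta),
\]
with a constant $c_0$ and a probability measure $\pi$. For $p=-\infty$, take $\pi=\delta_0$. For finite $p<0$, the derivative $\omega'$ decreases from $1$ to $0$, and $\pi$ has density
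\begin{equation}\label{dens}
 -\omega''=|p|\,\omega'(1-\omega')\le|p|/4,
\end{equation}
which has exponential tails. The logarithm of the power mean of $h_K$ and $h_L$ therefore equals $c_0+\int\log\min\{h_K,e^\zeta h_L\}\,d\pi(\zeta)$. By (C) and Jensen's inequality,
\[
 \log|M_p|\ge\log\Psi(M_p)\ge nc_0+\int F\,d\pi .
\]
Consequently, for any $t_1,\dots,t_n>0$ and any bounded continuous function $\Delta$,
\begin{equation}\label{transfer}
 F(s)\ge\log|L|+\sum_{i=1}^n\min\{s,\log t_i\}-\Delta(s)\quad\forall s
 \qquad\Longrightarrow\qquad
 |M_p|\ge e^{-\int\Delta\,d\pi}\,|L|\prod_{i=1}^nm(t_i).
\end{equation}

\step3
Let $n-k-1$ of the numbers $t_i$ equal $r$, let one equal $t$, and let $k$ equal $R$. Put $\alpha=\log r$ and $\beta=\log R$. By \eqref{ends}, the function $\log|L|+\sum\min\{s,\log t_i\}$ equals $F$ outside $(\alpha,\beta)$. On $[\alpha,\beta]$ it equals the minimum in \eqref{glob}. So \eqref{transfer} applies with $\Delta(s)=40e^{-|s-s_*|/80}$. Since $\Delta\le40$ and $\int\Delta\,ds=6400$, \eqref{dens} gives
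\[
 \int\Delta\,d\pi\le\min\{40,\,1600|p|\}.
\]
This proves \eqref{cent}.

If $t\in\{r,R\}$, the comparison function is affine on $[\alpha,\beta]$ and agrees with the concave function $F$ at both endpoints. Then we may take $\Delta=0$. This completes the proof of Theorem~\ref{main2}.

\section{Generalized radii and a related conjecture}

Xi \cite[Section~3]{Xi} suggested that in higher dimensions the pair $r,R$ should give way to several relative radii, and defined such radii in $\R^3$ through mixed volumes. Inequality \eqref{glob} leads to a different definition, valid in every dimension.

\medskip
\noindent\textbf{Generalized radii.}
For centered $K,L\subset\R^n$, define $t_1,\dots,t_n$ by
\[
 t_1\cdots t_i=\max_{t>0}\frac{\Psi(K\cap tL)}{t^{n-i}|L|},\qquad 1\le i\le n.
\]
For origin-symmetric bodies, $\Psi(K\cap tL)$ is simply $|K\cap tL|$.

\begin{theorem}\label{radii}
Let $K,L$ be centered, with $rL\subset K\subset RL$. Then $r\le t_1\le\dots\le t_n\le R$ and $t_1\cdots t_n=|K|/|L|$. For all $t>0$ and $p\in[-\infty,0]$,
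\[
 e^{-40}\prod_{i=1}^n\min\{t,t_i\}\le\frac{\Psi(K\cap tL)}{|L|}\le\prod_{i=1}^n\min\{t,t_i\},
 \qquad
 |M_p|\ge e^{-40}\,|L|\prod_{i=1}^nm(t_i).
\]
\end{theorem}

\begin{proof}
For $0\le k\le n$ let $A_k=\max_s(F(s)-ks)$. By \eqref{ends} and concavity, $A_0=\log|K|$ and $A_n=\log|L|$, and there are maximizers
\[
 \log r=s_n\le s_{n-1}\le\dots\le s_0=\log R .
\]
Evaluating at these points gives $s_{k+1}\le A_k-A_{k+1}\le s_k$. As $\log t_{n-k}=A_k-A_{k+1}$, the first assertions follow, and
\[
 \log|L|+\sum_i\min\{s,\log t_i\}=\min_k\,(A_k+ks)=:F^+(s).
\]
Clearly $F\le F^+$, and equality holds outside $(s_n,s_0)$. On $[s_{k+1},s_k]$, inequality \eqref{glob} gives
\[
 F(s)\ge\min\{A_{k+1}+(k+1)s,\ A_k+ks\}-40\ge F^+(s)-40 .
\]
The bound for $|M_p|$ now follows from \eqref{transfer} if $p<0$, and from (C) if $p=0$.
\end{proof}

Thus, up to an absolute constant, the volumes $|K\cap tL|$ for two symmetric bodies are those for two parallel boxes. The constant cannot be better than $1/2$. Indeed, let $n=2d+1$ and $R>1$, and consider in $\R\times\R^d\times\R^d$ the bodies
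\[
 K=\big\{|y|\le1-|x|/d,\ |z|\le R-|x|/d\big\},\qquad
 L=\big\{|y|\le R-|x|/d,\ |z|\le1-|x|/d\big\}.
\]
Then $|K|=|L|$ and $R^{-1}L\subset K\subset RL$. In Theorem~\ref{main2} we have $k=d$ and $t=1$, so for $p=-\infty$ the box bound is $R^{-d}|L|$. On the other hand,
\[
 \frac{|K\cap L|}{R^{-d}|L|}
 =\frac{\int_0^d(1-x/d)^{2d}\,dx}{\int_0^d(1-x/d)^d\,(1-x/(Rd))^d\,dx}
 \longrightarrow\frac{1+1/R}{2}\qquad(d\to\infty).
\]
Letting $R\to\infty$ shows that $\gamma_{-\infty}$ cannot be replaced by a number larger than $1/2$.

In this example, $t^{d+1}/|K\cap tL|$ is asymptotically proportional to $1+t$ on $[1/R,R]$. This suggests the following sharp form of \eqref{ode}, which we have not been able to prove.

\medskip
\noindent\textbf{Conjecture.}
Let $K,L\subset\R^n$ be origin-symmetric convex bodies. For every integer $j$, the function
\[
 t\longmapsto\frac{t^j}{|K\cap tL|}
\]
is convex on $(0,\infty)$.

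\medskip
Where $F$ is twice differentiable, the conjecture says that $F''\le-y(1-y)$, with $y$ the fractional part of $F'$. To see its effect on Theorem~\ref{main2}, take $j=k+1$ and call the function $f$. Convexity would give
\[
 f(t)\le f(r)+\frac tRf(R)\le2\max\Big\{f(r),\frac tRf(R)\Big\},\qquad r\le t\le R .
\]
By \eqref{transfer}, inequality \eqref{cent} would then hold for symmetric bodies with $1/2$ in place of $\gamma_p$, and this is best possible at $p=-\infty$.

\end{document}
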